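\documentclass[aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Which Autoparallels Follow From an Ordinary Action Principle?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all affine connections on a four-dimensional spacetime whose timelike autoparallels are extremals, under ordinary variations, of a Lorentz--Finsler action with the light cones of the metric. The Lagrangian may depend on the connection in any way, and no expansion in the torsion is made. Such an action exists precisely if the autoparallels are locally the geodesics of a rescaled metric. In a spacetime with torsion, this leaves only a gradient plus a totally antisymmetric tensor. In a Weyl spacetime, it excludes the second clock effect. The proof rests on a Laplace transform over the light cone, which turns the Helmholtz conditions into first-order equations for a bounded analytic function.
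\end{abstract}
\maketitle

In general relativity, a freely falling spinless particle follows a world line $q^\lambda(\tau)$ which is both extremal and straight. It extremizes the action with the Lagrangian
\begin{equation}\label{FREE}
L_0=-Mc\sqrt{v^2},\qquad v^\mu=\dot q^\mu,\qquad v^2=g_{\mu\nu}v^\mu v^\nu ,
\end{equation}
where the signature is $(+,-,-,-)$, and its velocity is parallel with respect to the Christoffel connection $\bar\Gamma$. An independent connection $\Gamma$ separates the two notions. The straight lines are now the \emph{autoparallels}
\begin{equation}\label{AUTO}
\ddot q^\lambda+\bar\Gamma_{\mu\nu}{}^\lambda v^\mu v^\nu+K^\lambda=0,\qquad
K^\lambda\equiv(\Gamma-\bar\Gamma)_{\mu\nu}{}^\lambda v^\mu v^\nu .
\end{equation}
For a metric connection with torsion $S_{\mu\nu}{}^\lambda=\Gamma_{[\mu\nu]}{}^\lambda$, one has $K^\lambda=2S^\lambda{}_{\mu\nu}v^\mu v^\nu$.

Kleinert and Pelster \cite{KP}, building on \cite{FK}, derived (\ref{AUTO}) from (\ref{FREE}) by changing the calculus of variations: their variations do not commute with $d/d\tau$. The price is the loss of the usual Hamiltonian formalism \cite{Sa}. One would therefore like to know when it suffices to change the Lagrangian instead. This is possible for
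\begin{equation}\label{GRAD}
S_{\mu\nu\lambda}=\tfrac12\left(g_{\mu\lambda}\partial_\nu\sigma-g_{\nu\lambda}\partial_\mu\sigma\right)+S_{[\mu\nu\lambda]} ,
\end{equation}
since the last term exerts no force and $e^\sigma L_0$ accounts for the rest \cite{KP2}.

Beyond this case, the known answers rest on special forms of the Lagrangian. Maulbetsch and Shabanov \cite{MS} showed that only (\ref{GRAD}) survives among covariant Lagrangians which are analytic in the torsion and reduce to $L_0$ when it vanishes. Their argument is a first-order perturbation theory, and it does not exclude an action for an individual spacetime with finite torsion. The action recently proposed by Heisenberg \cite{H} for connections with nonmetricity needs a nondegenerate, covariantly constant symmetric tensor, which a general connection does not possess. Csillag, Voicu, Elgendi and Pfeifer \cite{CVEP} describe the existence of a reparametrization-invariant action as a long-standing open problem. They solve it for vectorial nonmetricity, with Lagrangians that are built algebraically from the metric and one covector and are constant under parallel transport.

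In this note we settle the question for an arbitrary connection, without an ansatz and without perturbation theory. We keep one physical feature of (\ref{FREE}), its behavior at the speed of light. A Lagrangian on the future timelike vectors will be called \emph{admissible} if
\begin{equation}\label{LAG}
L(q,v)=\psi(q,v)\sqrt{v^2}
\end{equation}
and the following two conditions hold.
\begin{itemize}
\item[(A1)] The function $\psi$ is homogeneous of degree zero in $v$, smooth up to and including the light cone, and nowhere zero on the cone.
\item[(A2)] The matrix $L_{\mu\nu}$ is not the zero matrix at any timelike $v$.
\end{itemize}
Indices on $L$ and $\psi$ denote derivatives with respect to $v$. Two Lorentz--Finsler metrics have the same light cones exactly if their quotient is smooth and positive up to the cone \cite[Theorem 3.11]{JS}. Hence the length element of every Lorentz--Finsler metric with the cones of $g$ is admissible. For these, $L_{\mu\nu}$ even has rank three. The function $\psi$ may break Lorentz invariance strongly, and it may depend on $\Gamma$ nonlocally or nonanalytically. Our result is the following.

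\medskip\noindent\textbf{Theorem.} \emph{Let $\Gamma$ be any smooth affine connection on a simply connected four-dimensional spacetime. Its timelike autoparallels are extremals of an admissible Lagrangian if and only if they are, up to parametrization, the geodesics of a metric $e^{2\sigma}g_{\mu\nu}$. For a metric connection, this happens if and only if the torsion has the form (\ref{GRAD}).}
\medskip

The condition is sufficient because $e^\sigma L_0$ is admissible. To prove that it is necessary, we first reduce $\Gamma$ to a Weyl connection, and then show that its length curvature vanishes. The second step is the substantial one.

Let $\bar D_\mu$ be the Christoffel covariant derivative, taken with $v$ transported parallel. The autoparallels are extremals if and only if
\begin{equation}\label{EL}
v^\nu\bar D_\nu L_\mu-\bar D_\mu L=L_{\mu\lambda}K^\lambda .
\end{equation}
Near the light cone, the left-hand side is $v_\mu v^\nu\bar D_\nu\psi/\sqrt{v^2}+O(\sqrt{v^2})$, while
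\begin{equation}
L_{\mu\lambda}=-\frac{\psi v_\mu v_\lambda}{(v^2)^{3/2}}
+\frac{\psi g_{\mu\lambda}+\psi_\mu v_\lambda+\psi_\lambda v_\mu}{\sqrt{v^2}}+O(\sqrt{v^2}).
\end{equation}
The leading order of (\ref{EL}) shows that the cubic form $v\cdot K$ vanishes on the cone, so that it is divisible by $v^2$. The next order then gives $v\wedge K=0$ on the cone.

Thus $v\wedge K$ equals $v^2$ times a bivector which is linear in $v$ and has zero wedge product with $v$. Such a bivector has the form $-v\wedge\theta$, and we obtain
\begin{equation}\label{WEYLK}
K^\lambda=-v^2\theta^\lambda+\ell(v)\,v^\lambda
\end{equation}
with two one-forms $\theta$ and $\ell$. This last implication is the theorem of Matveev and Scholz \cite{MSch}. Up to parametrization, the autoparallels are therefore those of the Weyl connection
\begin{equation}\label{WEYL}
\bar\Gamma_{\mu\nu}{}^\lambda+\delta_\mu^\lambda\theta_\nu+\delta_\nu^\lambda\theta_\mu-g_{\mu\nu}\theta^\lambda .
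\end{equation}
For a metric connection, $v\cdot K=0$ gives $\ell=\theta$, and (\ref{WEYLK}) is equivalent to (\ref{GRAD}) with $\theta_\mu$ in place of $\partial_\mu\sigma$. It remains to prove that
\begin{equation}
F_{\mu\nu}\equiv\partial_\mu\theta_\nu-\partial_\nu\theta_\mu
\end{equation}
vanishes. Then $\theta=d\sigma$, and (\ref{WEYL}) is the Christoffel connection of $e^{2\sigma}g$.

From now on we identify vectors with covectors, and let bivectors act as Lorentz generators by $(X\wedge Y)Z=(Y\cdot Z)X-(X\cdot Z)Y$. The curvature of (\ref{WEYL}) is the sum of a Lorentz generator and a dilatation,
\begin{equation}
R(X,Y)=\Omega(X\wedge Y)+F(X,Y)\,\mathbf 1 ,
\end{equation}
where $\Omega$ is a linear map of bivectors. We also write $F(X\wedge Y)=F(X,Y)$. The Bianchi identity states that the cyclic sum of $R(X,Y)Z$ vanishes. It yields the usual decomposition
\begin{equation}\label{DEC}
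\Omega=C+\hat P,\qquad \hat P(X\wedge Y)\equiv PX\wedge Y+X\wedge PY,\qquad
PY\cdot X-PX\cdot Y=F(X,Y).
\end{equation}
Here $P$ is a linear map of vectors, and the Weyl tensor $C$ is symmetric and commutes with the duality operator $*$.

In terms of the derivative $D_\mu$ of (\ref{WEYL}), equation (\ref{EL}) reads $v^\nu D_\nu L_\mu=D_\mu L$. Differentiating with respect to $v$ and antisymmetrizing gives $D_{[\mu}L_{\nu]}=0$. Applying $D$ once more, we find from the Ricci and Bianchi identities that the cyclic sum of $L_{\mu\nu}Z^\mu(R(X,Y)v)^\nu$ vanishes. This is a familiar form of the Helmholtz conditions \cite{CMS}.

We now fix the point $q$ and let $d$ act on the velocity. Using the Bianchi identity again, the condition says that the two-form
\begin{equation}\label{BETA}
\beta(X,Y)\equiv dL\big(R(X,Y)v\big)=\sqrt{v^2}\,\Big[d\psi\big(\Omega(X\wedge Y)v\big)+F(X,Y)\psi\Big]
\end{equation}
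on velocity space is \emph{closed}. Everything that follows takes place in this one tangent space. We suppose that $F\ne0$ there, and derive a contradiction.

The most singular term of $d\beta=0$ shows that, for null $v$,
\begin{equation}\label{CONE}
d\psi\big(\Omega(X\wedge Y)v\big)+F(X,Y)\psi=0\qquad\text{for } X,Y\perp v .
\end{equation}
On the sphere of null directions, $\psi$ has at least two critical points $n_+$ and $n_-$. The vector $\Omega(X\wedge Y)v$ is tangent to the cone, so the first term of (\ref{CONE}) vanishes at these points. Hence $F$ vanishes on $n_+^\perp$ and on $n_-^\perp$, which means that
\begin{equation}\label{SIMPLE}
F=f\,n_+\wedge n_-,\qquad n_+\cdot n_-=1,\qquad f\neq0 .
\end{equation}
We denote by $\Pi$ the timelike plane spanned by $n_\pm$.

To use the interior of the cone, we introduce for future timelike $p$ the Laplace transform
\begin{equation}
\Phi(p)=\int_{v^2>0,\;v^0>0}d^4v\;L(v)\,e^{-p\cdot v},\qquad G(p)=(p^2)^{5/2}\Phi(p).
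\end{equation}
It plays the role which the cosine transform has in Hilbert's fourth problem and in the construction of Finsler surfaces with given geodesics \cite{Pog,AB}. The function $G$ is homogeneous of degree zero.

Since $\beta$ vanishes on the cone and has integrable derivatives, its transform $\tilde\beta$ satisfies $p\wedge\tilde\beta=0$ without boundary terms. By Lorentz invariance, the transform of $dL(\Omega v)$ is $d\Phi(\Omega p)$. The second-order conditions on $L$ have thus become the first-order equations
\begin{equation}\label{MAIN}
d\Phi\big(\Omega(X\wedge Y)p\big)+F(X,Y)\Phi=0\qquad\text{for } X,Y\perp p .
\end{equation}
They hold for $G$ as well.

We need three properties of $\Phi$. Choose an orthonormal frame with time axis $e_0$, and put $p=(w,\boldsymbol\omega)$ with $|\boldsymbol\omega|=1$.
\begin{itemize}
\item[(P1)] $G$ is holomorphic in $w$ on the Riemann sphere cut along $[-1,1]$, with the value $G(e_0)$ at infinity. It is bounded, and it tends to $6\pi^2\psi(1,\boldsymbol\omega)\neq0$ as $w\to1$, both uniformly in $\boldsymbol\omega$.
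\item[(P2)] The limit from ${\rm Im}\,w>0$ defines a smooth homogeneous solution $\Phi_+$ of (\ref{MAIN}) on the real spacelike vectors. It does not vanish identically on $e_0^\perp$.
\item[(P3)] If the one-form $d\Phi/\Phi$ is rational in $p$, then $G$ is constant.
\end{itemize}

To verify (P1), integrate over the rays of the cone. This gives
\begin{equation}\label{CAUCHY}
\Phi=\partial_w^4\int_{-1}^1dt\,\frac{\rho(t,\boldsymbol\omega)}{w-t},
\end{equation}
where $\rho$ is the integral of $L(1,\mathbf z)$ over the disk $\mathbf z\cdot\boldsymbol\omega=t$ in the unit ball. Explicitly, $\rho=(1-t^2)^{3/2}m$ with
\begin{equation}
m(t,\boldsymbol\omega)=\int_{\boldsymbol\zeta\perp\boldsymbol\omega,\;|\boldsymbol\zeta|\le1}d^2\zeta\,\sqrt{1-|\boldsymbol\zeta|^2}\;
\psi\big(1,\,t\boldsymbol\omega+\sqrt{1-t^2}\,\boldsymbol\zeta\big).
\end{equation}
This expression is even in $\sqrt{1-t^2}$. It is therefore smooth up to $t=\pm1$ \cite{Wh}, and $m(1,\boldsymbol\omega)=\frac{2\pi}3\psi(1,\boldsymbol\omega)$.

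Write $m$ as a polynomial $m_0(t)$ of degree at most seven plus $(1-t^2)^4$ times a smooth function. The first part contributes $\pi m_0(w)(w^2-1)^{3/2}$ plus a polynomial to the integral in (\ref{CAUCHY}). The second part of $\rho$, extended by zero, is of class $C^5$, so its contribution to $\Phi$ is bounded up to the cut. Multiplication by $(w^2-1)^{5/2}$ shows that $G$ is bounded for bounded $w$ and tends to $9\pi m(1,\boldsymbol\omega)$ as $w\to1$. The behavior at infinity is evident from (\ref{CAUCHY}).

For (P2), the boundary values are smooth because $\rho$ is smooth for $|t|<1$. The equation $p\wedge\tilde\beta=0$ has polynomial coefficients and survives the continuation in $p^0$. Moreover, ${\rm Im}\,\Phi_+=-\pi\,\partial_t^4\rho$ at $t=w$. Differentiating Radon's inversion formula $L(1,\mathbf z)=-\frac1{8\pi^2}\int d^2\omega\,\partial_t^2\rho(\mathbf z\cdot\boldsymbol\omega,\boldsymbol\omega)$ \cite{Hel} twice, we get for the spatial components
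\begin{equation}
L_{ij}(e_0)=\frac1{8\pi^3}\int d^2\omega\;\omega_i\omega_j\,{\rm Im}\,\Phi_+(0,\boldsymbol\omega).
\end{equation}
The other components vanish by homogeneity, so (P2) follows from (A2).

For (P3), take a generic $\boldsymbol\omega$. Then $(\partial_wG/G)\,dw$ is rational with real coefficients, since $G$ is real for $w>1$. Off the cut, including infinity, its poles are zeros of $G$, so they are simple with positive residues. On the cut, a multiple pole or a negative residue would make $G$ unbounded in some sector of the upper half-plane. Thus all poles are simple with positive residues. As the residues sum to zero, there are no poles, and $G=G(e_0)$.

A constant $G\neq0$ in (\ref{MAIN}) would make $F$ vanish on $p^\perp$ for all timelike $p$, and hence vanish altogether. Under our supposition, therefore, \emph{$d\Phi/\Phi$ is not rational}. We shall deduce from this that the curvature has the normal form
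\begin{equation}\label{NORMAL}
\Omega=\hat P+c\,\pi_\perp,\qquad P\Pi\subset\Pi,\qquad P\text{ a multiple of }\mathbf 1\text{ on }\Pi^\perp ,
\end{equation}
where $P$ still obeys the last relation of (\ref{DEC}), and $c$ is a number. Here $\pi_\perp$ and $\pi_\parallel$ are the orthogonal projectors on the bivectors of $\Pi^\perp$ and $\Pi$. If $P_0$ is the orthogonal projector on $\Pi$, then $\pi_\parallel-\pi_\perp=\hat P_0-\mathbf 1$. So either projector may be used in (\ref{NORMAL}), and multiples of $\mathbf 1$ may be absorbed into $\hat P$.

Consider the map $\Sigma\mapsto\Omega(\Sigma)p$ from the three-dimensional space $\Lambda^2p^\perp$ to $p^\perp$. If it were invertible for one timelike $p$, then (\ref{MAIN}) and homogeneity would determine $d\Phi/\Phi$ as a rational form. So it always has a kernel. On a small open set of unit timelike vectors with $\Phi\neq0$, we can choose smoothly a bivector $\Sigma(p)\ne0$ with
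\begin{equation}\label{KER}
\Sigma\in\Lambda^2p^\perp,\qquad\Omega(\Sigma)p=0,\qquad F(\Sigma)=0 .
\end{equation}
The last equation follows from (\ref{MAIN}).

Each $\Sigma(p)$ represents a spacelike plane, and the unit timelike vectors orthogonal to such a plane form a curve. After shrinking the open set, the map from $p$ to the plane $\Sigma(p)$ therefore has constant rank three or two.

\emph{Suppose first that the rank is three.} The equations $F(\Sigma)=0$ and $\Sigma\wedge\Sigma=0$ define an irreducible projective quadric of dimension three, and our planes fill an open piece of it. By (\ref{KER}), $\Omega(\Sigma)$ lies in $\Lambda^2p^\perp$, so that
\begin{equation}\label{TWO}
\Omega(\Sigma)\wedge\Sigma=0,\qquad\Omega(\Sigma)\wedge\Omega(\Sigma)=0 .
\end{equation}
Being polynomial, these equations hold on the whole quadric.

The term $\hat P$ drops out of the first one. Hence
\begin{equation}
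\langle *C\Sigma,\Sigma\rangle-\lambda\langle*\Sigma,\Sigma\rangle=F(\Sigma)\,l(\Sigma)
\end{equation}
for all bivectors, with a number $\lambda$ and a linear form $l$. The left-hand side changes sign under $\Sigma\to*\Sigma$. Since $F(*\Sigma)$ is not proportional to $F(\Sigma)$, it divides $l(\Sigma)$. Thus $C-\lambda$ is a multiple of $F\otimes F-{*F}\otimes{*F}$, that is, of $\pi_\parallel+\pi_\perp$. Changing the symmetric part of $P$, we may write $\Omega=\hat P+c\,\pi_\parallel$.

For $\Sigma=X\wedge Y$ with $X\in\Pi^\perp$, the second equation of (\ref{TWO}) now reads
\begin{equation}\label{PXY}
X\wedge PX\wedge Y\wedge PY=0\qquad\text{for all }Y.
\end{equation}
We use the elementary fact that a linear map which is pointwise linearly dependent with a map of rank at least two is a constant multiple of it.

If $P$ is not a multiple of $\mathbf 1$ on $\Pi^\perp$, then $X$ and $PX$ span a plane for generic $X\in\Pi^\perp$. Apply the fact to $Y\mapsto PY$ and $Y\mapsto Y$ modulo this plane. It shows that the plane contains the image of $P-k$ for some eigenvalue $k$, and the same $k$ occurs for two independent $X$. There are two possibilities.
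\begin{itemize}
\item If $P-k$ has rank two, its image is $\Pi^\perp$. Then $F$ vanishes on $\Pi$ by (\ref{DEC}), contradicting (\ref{SIMPLE}).
\item If $P-k=u\otimes u'$, then $F=\pm u\wedge u'$, so $u,u'\in\Pi$ and $P=k$ on $\Pi^\perp$, contrary to assumption.
\end{itemize}
So $P$ is a multiple of $\mathbf 1$ on $\Pi^\perp$, and by (\ref{DEC}) it preserves $\Pi$. This is (\ref{NORMAL}).

\emph{Suppose next that the rank is two.} Then each plane $\Sigma$ belongs to an arc of vectors $p$, and $\Omega(\Sigma)$ annihilates all of $\Sigma^\perp$. Hence $\Omega(\Sigma)=\kappa\Sigma$, where the eigenvalue $\kappa$ is locally constant. The space $\mathcal E$ of all bivectors with $\Omega(\Sigma)=\kappa\Sigma$ and $F(\Sigma)=0$ contains a two-parameter family of planes, so $\dim\mathcal E\ge3$.

If $\dim\mathcal E\ge4$, we can write $\Omega(\Sigma)=\kappa\Sigma+F(\Sigma)U+F'(\Sigma)U'$ with bivectors $U,U'$ and a two-form $F'$ independent of $F$. A combination of $F$ and $F'$ vanishes on $p^\perp$ only if it is divisible by $p$, and this confines $p$ to a one-parameter family of planes. For generic $p$ there is thus a $\Sigma\in\Lambda^2p^\perp$ with $F(\Sigma)=1$ and $F'(\Sigma)=0$. Equation (\ref{MAIN}) gives $dG(Up)=-G$, and so $G(e^{tU}p)=e^{-t}G(p)$ for all real $t$. This contradicts (P1).

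Hence $\dim\mathcal E=3$, and all elements of $\mathcal E$ are simple. Their planes either contain a common vector or lie in a common hyperplane. The first alternative would make all our $p$ orthogonal to one vector. So $\mathcal E=\Lambda^2W$ for a hyperplane $W=a^\perp$, and $a\in\Pi$ because $F$ vanishes on $W$.

The vector $a$ cannot be null. Indeed, let $a=n_+$, take $E\in\Pi^\perp$ with $E^2=-1$, and consider the null vectors $v=n_++sE+\frac12s^2n_-$. Insert $X=v$ and $Y=dv/ds$ into (\ref{CONE}). Since $\Omega(n_+\wedge E)n_+=0$ and $n_+$ is a critical point, the first term is $O(s^2)$. The second is $-fs\psi$, a contradiction.

For the following algebra we allow complex vectors and normalize $a^2=1$, so that $W$ carries an ordinary vector product. Write $F=a\wedge b$ with $b\in\Pi\cap W$, and note that $b^2\ne0$. For $X\in W$ put $\Theta(X)=(\Omega-\kappa)(a\wedge X)$. The Bianchi identity for $a$ and $X,Y\in W$ reads
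\begin{equation}\label{BIA}
\Theta(X)Y-\Theta(Y)X=(b\cdot Y)X-(b\cdot X)Y .
\end{equation}
Its general solution is
\begin{equation}\label{THETA}
\Theta(X)=X\wedge b+TX\wedge a
\end{equation}
with a symmetric map $T$ of $W$.

Decompose $p=p_0a+x$ with $x\in W$, and define the operators $\mathcal D_X\Phi=d\Phi(\Theta(X)p)+(b\cdot X)\Phi$. For $x\neq0$, equation (\ref{MAIN}) says that $\mathcal D_X\Phi=0$ whenever $X\cdot p=0$. By linearity in $X$, we have $\mathcal D_X\Phi=(X\cdot p)\chi(p)$ with a smooth function $\chi$. At a point $p$ orthogonal to $X$ and $Y$, it follows that
\begin{equation}
[\mathcal D_Y,\mathcal D_X]\Phi=\chi\;p\cdot\big(\Theta(X)Y-\Theta(Y)X\big)=0
\end{equation}
by (\ref{BIA}). Thus the derivative of $\Phi$ along $[\Theta(X),\Theta(Y)]p$ vanishes.

Choose $X\times Y=x$ and put $A=b\cdot x+p_0T$. The $W$-components of $\Theta(X)p$ and $\Theta(Y)p$ are $AX$ and $AY$, which are generically independent. That of $[\Theta(X),\Theta(Y)]p$ is
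\begin{equation}
(Ab\cdot Y)X-(Ab\cdot X)Y-T\big[(Tx\cdot Y)X-(Tx\cdot X)Y\big]=Ab\times x-T(Tx\times x).
\end{equation}
The three vectors must be dependent, since otherwise $d\Phi/\Phi$ would be rational. So the third equals $\Theta(Z)p$ with $Z\in W$ and $Z\cdot x=0$. The derivative of $\Phi$ along it is $-(b\cdot Z)\Phi$, whence $b\cdot Z=0$ and $Z$ is parallel to $b\times x$. We arrive at the polynomial identity
\begin{equation}\label{POLY}
\big[Ab\times x-T(Tx\times x)\big]\times A(b\times x)=0 .
\end{equation}

Let $u=Tb$. If $u=0$, then $\Theta(b)=0$, and (\ref{MAIN}) with $X=b$ forces $\Phi$ and $\Phi_+$ to vanish on $b^\perp$. This contradicts (P1) if the real direction of $b$ is spacelike. It contradicts (P2), with $e_0$ along $b$, if that direction is timelike.

Hence $u\neq0$. At $p_0=0$, identity (\ref{POLY}) says that $T(Tx\times x)$ is parallel to $b\times x$, so $u\cdot(Tx\times x)=0$. The fact stated after (\ref{PXY}), applied modulo $u$, gives $T=k+k'u\otimes u$ because $T$ is symmetric.
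\begin{itemize}
\item If $k\ne0$, the equation $Tb=u$ shows that $u$ is parallel to $b$.
\item If $k=0$, then $k'\neq0$, and the term of order $p_0^2$ in (\ref{POLY}) is $k'\,[u\cdot(b\times x)]\,(u\times x)\times u$. Its vanishing gives the same conclusion.
\end{itemize}
By (\ref{THETA}), $\Omega-\kappa$ is then a multiple of $\pi_\parallel$ plus $\hat P$ with $PY=-(a\cdot Y)(b+ka)$. Taking real parts, we have again reached (\ref{NORMAL}).

\emph{It remains to exclude the normal form.} Adding a multiple of $\mathbf 1$ to $P$ does not affect (\ref{MAIN}), so let $P=0$ on $\Pi^\perp$. For each $E\in\Pi^\perp$ with $E^2=-1$, restrict $\Phi_+$ to the surface
\begin{equation}\label{SURF}
p=x+\sqrt{1+x^2}\,E,\qquad x\in\Pi,\quad x^2>-1 ,
\end{equation}
on which $p^2=-1$. Its tangent vectors satisfy $\pi_\perp(X\wedge Y)=0$. Therefore
\begin{equation}
\Omega(X\wedge Y)p=\alpha(Y)X-\alpha(X)Y,\qquad\alpha\equiv x\cdot P\,dx .
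\end{equation}
By (\ref{DEC}) we have $d\alpha=F$, and (\ref{MAIN}) becomes $d(\Phi_+\alpha)=0$.

Since $F$ is an area form on $\Pi$, we may write $\alpha=F(Bx,\cdot)$ with a real linear map $B$ of $\Pi$. Then $d\alpha=F$ means ${\rm tr}\,B=1$, and $d(\Phi_+\alpha)=0$ integrates to
\begin{equation}
\Phi_+(e^{-tB}x)=e^t\,\Phi_+(x).
\end{equation}
As $\Phi_+$ is finite at $x=0$, it must vanish on every orbit which stays in the domain of (\ref{SURF}) and tends to the origin. This holds for all $E$ and in every frame. There are three possibilities.
\begin{itemize}
\item The eigenvalues of $B$ are not real. Their real part is $\frac12$, so $\Phi_+$ vanishes on an open set of spacelike vectors. By the reflection principle, $\Phi$ vanishes identically in $w$ for some $\boldsymbol\omega$, contradicting (P1).
\item $B$ has a timelike or null eigenvector $e$ with positive eigenvalue, which we take to be future-directed. Then $\Phi_+=0$ for $x=se$. As $s\to\infty$, the direction of $p$ approaches the future light cone, and $|\Phi_+|=|G|$ tends to a nonzero limit by (P1). This is again a contradiction.
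\item $B$ has a spacelike eigenvector $e$ with positive eigenvalue. Choose $e_0\in\Pi$ orthogonal to $e$. The vectors (\ref{SURF}) with $x$ along $e$ are dense in the unit sphere of $e_0^\perp$. So $\Phi_+$ vanishes on $e_0^\perp$, contradicting (P2).
\end{itemize}
Since ${\rm tr}\,B>0$, one of these must occur. Hence $F=0$, and the theorem is proved.

The argument is local. If (\ref{WEYLK}) or $F=0$ fails at a single point, no neighborhood of that point carries an admissible Lagrangian. Within this class of actions, the modified variations of \cite{KP} can thus be avoided for the torsion (\ref{GRAD}) and for no other.

The theorem also bears on the axioms of Ehlers, Pirani and Schild \cite{EPS}. These lead to a Weyl geometry, and a further postulate is needed to remove its second clock effect $F$. We see that an admissible action for free fall supplies both the Weyl geometry and $F=0$.

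When the action exists, it is usually unique. Rescale the metric so that $\theta=0$, and suppose that, at a dense set of points, the map $\Sigma\mapsto\Omega(\Sigma)p$ on $\Lambda^2p^\perp$ is invertible for some timelike $p$. Then (\ref{MAIN}) makes $G$ constant in each of these tangent spaces. The Laplace transform is injective, so $\psi$ does not depend on $v$, and $D_{[\mu}L_{\nu]}=0$ makes it constant.

In vacuum, the map in question is the magnetic part of the Weyl tensor. For a rotating Kerr black hole, its eigenvalues in a principal frame are proportional to $(2,-1,-1)\,{\rm Im}\,\Psi_2$, and ${\rm Im}\,\Psi_2\neq0$ on a dense set. Up to a constant factor, the proper time is therefore the only admissible action for the Kerr geodesics.

Neither the common light cone nor the smoothness in (A1) can be dropped. To see the first, take
\begin{equation}
g=\eta-(x\,dy-y\,dx)^2 ,
\end{equation}
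where $\eta$ is the Minkowski metric. Straight coordinate lines conserve $g(v,v)$. They thus satisfy (\ref{AUTO}) with $K_\lambda=K_{\lambda|\mu\nu}v^\mu v^\nu$ and $v\cdot K=0$, and they are the autoparallels of the metric connection with $S_{\lambda\mu\nu}=\frac13(K_{\lambda|\mu\nu}-K_{\mu|\lambda\nu})$. Generic $g$-null straight lines are not geodesics of $g$, so this torsion is not of the form (\ref{GRAD}). Yet the lines extremize $\sqrt{\eta(v,v)}$, whose cone differs from that of $g$.

To see the second, take
\begin{equation}\label{BOG}
g=2\,du\,dr+6rx\,du^2-dx^2-dy^2,\qquad\theta=x\,du,\qquad L=\dot u^{1/2}(v^2)^{1/4}.
\end{equation}
The connection (\ref{WEYL}) gives $D_\mu\dot u=\theta_\mu\dot u$ and $D_\mu v^2=-2\theta_\mu v^2$. Hence $D_\mu L=0$, and the autoparallels are extremals although $F\ne0$. Here $\psi$ diverges at the light cone. Examples of this Bogoslovsky type are known from \cite{FHPV,CVEP}.

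Part of the theorem survives for such singular Lagrangians. Let $\Gamma$ be metric, and let $L$ be homogeneous of degree one and concave in $v$. Suppose that $L$ is smooth and positive inside the cone and tends continuously to zero on it, as in (\ref{BOG}). If the timelike autoparallels are extremals of $L$, then (\ref{WEYLK}) still holds, so that \emph{only the vector and totally antisymmetric parts of the torsion can be present}.

Indeed, let $I$ be the region swept out by short future timelike autoparallels from one point, and let $\mathcal A$ be the action along them. It is positive in $I$ and tends to zero on the hypersurface $\partial I$ formed by the null autoparallels. Its gradient is $L_\mu$, and concavity gives $L_\mu X^\mu\ge L(X)>0$ for future timelike $X$. If $\partial I$ were timelike somewhere, a future timelike curve could reach it from $I$, and $\mathcal A$ would increase from positive values to zero. So $\partial I$ is a null hypersurface, and the null autoparallels are its geodesic generators. This gives $v\wedge K=0$ on the cone, and hence (\ref{WEYLK}).

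We have not determined which nongradient vector torsions admit a singular Lagrangian of this kind, and our reduction to (\ref{NORMAL}) is confined to four dimensions. The first-order equations (\ref{MAIN}) offer a starting point for both problems.

\end{document}
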